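# The exact oracle complexity of monotone operator splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tight linear rates are known for Douglas–Rachford splitting and its relatives, but each describes one particular iteration. We determine the best rate that any deterministic algorithm can achieve.

For two operators it is $e^{-d}$ per pair of resolvents, where $d$ is a hyperbolic distance between the two operator classes. For $m$ operators from a common class it is the root of an explicit polynomial, and a new cyclic method attains it. A forward version of this method finds the fixed point of an average of $m$ contractions optimally, and up to a factor of order $m$ faster than the Banach–Picard iteration. Finally, for single-sector classes and a prescribed order of calls, the exact minimax error after $N$ calls is given by a small semidefinite program.

## 1. Setting and results

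### 1.1 The model

Let $H$ be an infinite-dimensional real Hilbert space and let $m\ge2$. We seek $x^*$ with
$$0\in A_1x^*+\dots+A_mx^*,$$
where the $A_i$ are maximally monotone. A *solution tuple* is $w^*=(x^*,u_1^*,\dots,u_m^*)$ with $u_i^*\in A_ix^*$ and $\sum_i u_i^*=0$.

**Classes.** Let $\mu<L$ and $0<L\le\infty$. An operator lies in the *sector* $[\mu,L]$ if all differences $(\Delta x,\Delta u)$ of points of its graph satisfy
$$\langle \Delta u-\mu\Delta x,\ \Delta x-\Delta u/L\rangle\ge0 .$$
Strong monotonicity, cocoercivity and Lipschitz continuity are the sectors $[\mu,\infty]$, $[0,L]$ and $[-L,L]$.

A *class* consists of all maximally monotone operators lying in finitely many given sectors. If it is a single sector with $\mu\ge0$, its *convex version* consists of the subdifferentials in it, that is, those of $\mu$-strongly convex, $L$-smooth functions.

For $x\neq0$, let $z(x,u)$ be the point of the closed upper half-plane with
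$$\operatorname{Re}z=\langle x,u\rangle/\|x\|^2,\qquad |z|=\|u\|/\|x\|.$$
The pair $(x,u)$ has the same Gram matrix as the pair $\|x\|(1,z)$ in $\mathbb C=\mathbb R^2$. A sector condition therefore says that $z(\Delta x,\Delta u)$ lies in the disc with diameter $[\mu,L]$, or in the half-plane $\operatorname{Re}z\ge\mu$ if $L=\infty$.

The *region* $K$ of a class is the intersection of these sets with the closed first quadrant. It is the upper half of the scaled relative graph [RHY]. We assume that $K$ contains a nonreal point. Two properties will be used:

- With each of its points, $K$ contains the vertical segment down to the real axis.
- The nonreal part of $K$ is convex for the hyperbolic metric $|dz|/\operatorname{Im}z$, since it is an intersection of hyperbolic half-planes.

**Algorithms.** A *query* consists of an index $i$, reals $\alpha,\beta$ and a vector $y$. The answer is the point $(x,u)$ of the graph of $A_i$ with $\alpha x+\beta u=y$. A pair $(\alpha,\beta)$ is allowed if this point exists and is unique for all $y$ and all operators of the class. This includes resolvents $J_{\gamma A}=(I+\gamma A)^{-1}$ with any step size and, for Lipschitz classes, forward evaluations.

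An *algorithm* is any deterministic rule that chooses each query, and finally an output $\hat x$, from the earlier answers. We assume nothing about linearity, memory, or the order of the calls. Momentum, adaptive step sizes and Anderson acceleration are all included.

Write $E_N$ for the infimum, over algorithms making $N$ queries, of the worst-case error $\|\hat x-x^*\|$. Each theorem specifies how the instances are normalized.

### 1.2 Results

**Theorem 1 (two operators).** *Consider two classes with regions $K_1,K_2$. Suppose that at least one is strongly monotone and at least one is Lipschitz. Let $d$ be the hyperbolic distance between $K_1$ and the mirror image $\{-\bar z:z\in K_2\}$. Over instances with $\|x^*\|^2+\|u_1^*\|^2\le1$,*
$$c\,e^{-dN/2}\le E_N\le C\,e^{-dN/2},$$
*where $c,C>0$ depend only on the classes. The upper bound is attained by Peaceman–Rachford splitting with two step sizes. The same holds for convex versions.*

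With $\kappa=L/\mu$, some cases are:

| $A_1$ | $A_2$ | optimal rate $e^{-d}$ |
|---|---|---|
| $\mu$-strongly monotone, $L$-Lipschitz | monotone | $\sqrt{\frac{\kappa-1}{\kappa+1}}$ |
| $\mu$-strongly monotone, $\frac1L$-cocoercive | monotone | $\sqrt{\frac{\sqrt\kappa-1}{\sqrt\kappa+1}}$ |
| $\mu$-strongly convex, $L$-smooth | convex | $\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$ |
| $\mu$-strongly monotone | $\frac1L$-cocoercive | $\frac{\sqrt{\kappa+1}-1}{\sqrt{\kappa+1}+1}$ |
| $\mu$-strongly monotone | monotone, $L$-Lipschitz | $\sqrt{1+\kappa^{-2}}-\kappa^{-1}$ |

The first three are the Douglas–Rachford rates of Giselsson [G] and Giselsson–Boyd [GB]. Hence no deterministic algorithm improves on them.

For $m$ operators, put
$$S(\rho)=\rho^{m-1}+\rho^{m-3}+\dots+\rho^{1-m}.$$
On $(0,1]$ this function decreases from $\infty$ to $m$.

**Theorem 2 ($m$ operators).** *Let all $A_i$ belong to one strongly monotone Lipschitz class with region $K$. Put $k=\max_{z\in K}\operatorname{Im}z/|z|$ and define $\rho\in(0,1)$ by*
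$$S(\rho)=m/k. \tag{1}$$
*Over instances with $\|x^*\|\le1$, and for $N>m$,*
$$\rho^N\le E_N\le \frac{\sqrt m}{1-\rho}\,\rho^{N-m-1}. \tag{2}$$
*The same holds for the convex version, even if the oracle also returns function values.*

For the classes of $A_1$ in the first three rows of the table, $k$ equals $\sqrt{1-\kappa^{-2}}$, $\sqrt{1-\kappa^{-1}}$ and $(\kappa-1)/(\kappa+1)$, respectively. As $k\to1$, we have $\log(1/\rho)\sim\sqrt{6(1-k)/(m^2-1)}$. This is $\sqrt{3m^2/(m^2-1)}$ times the exponent per resolvent that [G, GB] give for the usual product-space method.

**Theorem 3 (averages of contractions).** *Let $0<k<1$. Suppose $T_1,\dots,T_m:H\to H$ are $k$-Lipschitz, each query evaluates one $T_i$, and $x^*$ is the fixed point of $\frac1m\sum_iT_i$. Then (2) holds over instances with $\|x^*\|\le1$, with $\rho\in(0,1)$ defined by*
$$S(\rho)=\rho\, m/k. \tag{3}$$
*In particular, for $k\ge\frac12$ and $\varepsilon\le(1-k)/m$, the number of evaluations needed for error $\varepsilon$ is*
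$$\Theta\Big(\Big(\frac1{1-k}+\frac m{\sqrt{1-k}}\Big)\log\frac1\varepsilon\Big).$$

The Banach–Picard iteration needs order $\frac m{1-k}\log\frac1\varepsilon$ evaluations. So when $1-k\le m^{-2}$, an average of $m$ contractions is as easy as a single contraction, up to a constant factor and without randomization.

The last result is exact for every $N$. Let $A_i$ range over a sector $[\mu_i,L_i]$ with $\mu_i\ge0$. Operators with index in a given set $F$ have $L_i<\infty$ and admit only forward evaluations.

On $V=\{(x,u_1,\dots,u_m)\in\mathbb R^{m+1}:\sum_i u_i=0\}$ define
$$q_i=(u_i-\mu_ix)(x-u_i/L_i),$$
and define $a_i=\frac{L_i-\mu_i}{2\sqrt{L_i}}\,x$ for $i\in F$ and $a_i=0$ otherwise. Quadratic forms on $V$ act on $H$-valued tuples by replacing products with inner products.

**Theorem 4 (finite horizon).** *Fix the order of calls $i_1,\dots,i_N$ and a positive definite form $\Phi_0$ on $V$. Over instances and solution tuples with $\Phi_0(w^*)\le1$, we have $E_N^2=1/\theta^*$. Here $\theta^*$ is the supremum of $\theta$ subject to*
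$$\lambda_t\ge0,\quad \Phi_t=\Phi_{t-1}-\lambda_tq_{i_t},\quad \Phi_{t-1}\succeq\lambda_ta_{i_t}^2\quad(1\le t\le N),\qquad \Phi_N\succeq\theta x^2. \tag{4}$$
*Methods with fixed coefficients that store $m$ vectors come arbitrarily close to this value. The value is unchanged if the operators outside $F$ are required to be subdifferentials.*

### 1.3 Previous work and what is new

**Two operators.** After Lions and Mercier [LM], linear rates for Douglas–Rachford splitting were sharpened in [GB, G, MV, RTBG]. The best rates I know use two step sizes. They are due to Briceño-Arias and Roldán [BR] for convex functions, and to Briceño-Arias, Roldán and Taylor [BRT] for cocoercive operators.

In these works, "tight" means that the given iteration can be that slow. The upper bound of Theorem 1 unifies and extends these rates. The main new point is the matching lower bound for all algorithms. Hyperbolic convexity of scaled relative graphs appears in [HRY, P].

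**Many operators.** Resolvent splittings for $m\ge3$ were constructed in [R, MT], and numerical design within families of methods is studied in [BB, MSJI]. The best deterministic lower bound I know is that of Woodworth and Srebro [WS]. It has order $m\sqrt\kappa\log(1/(\kappa\varepsilon))$ for convex functions with $\kappa>73$.

Theorem 2 gives the rate itself, for every $m$ and $\kappa$, and covers monotone operators too. For a single contraction, the Picard iteration has the optimal linear rate [PR, JR]. I know no earlier deterministic method that improves on its order of complexity for averages, as Theorem 3 does.

**Finite horizons.** Exact minimax results are known for one function or operator [DT, PR] and for the proximal-gradient setting [JDR, UTDT]. Theorem 4 treats any number of operators and any mixture of forward and resolvent access.

**Borrowed ideas.** The resisting oracle comes from [NY], and the splitting of a chain among components from [AS, WS]. Gram-matrix duality comes from performance estimation [DTe, RTBG]. Keeping a table of past values is as in SAGA and Point-SAGA [D]. The main new tool is Lemma 6, which handles adaptively chosen orders with no loss.

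**Scope.** The lower bounds concern deterministic algorithms and dimension-free guarantees. Randomization is known to help for large $m$ [WS]. For $m\ge3$ different classes, we treat only prescribed orders.

## 2. A resisting oracle

A *schedule* is an infinite sequence $i_1,i_2,\dots$ in which every index occurs infinitely often. A *gap* of $i$ is an integer interval $(a,b]$, where $a<b$ are consecutive occurrences of $i$. The *initial interval* of $i$ is $(0,b]$, where $b$ is its first occurrence.

**Lemma 5.** *Suppose that to each schedule without immediate repetitions we assign square-summable real sequences $\xi_s>0$ and $\eta_i(s)$ such that:*

1. *$\sum_i\eta_i(s)=0$ for all $s$;*
2. *for each $t$, the numbers $\xi_s$ and $\eta_{i_t}(s)$ with $s\le t$ depend only on $i_1,\dots,i_t$;*
3. *$z(\xi|_I,\eta_i|_I)\in K_i$ for every gap $I$ of $i$.*

*Then for every algorithm making $N$ queries there are a schedule, orthonormal vectors $e_s$, and an instance with solution tuple*
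$$x^*=\sum_s\xi_se_s,\qquad u_i^*=\sum_s\eta_i(s)e_s,$$
*on which $\|\hat x-x^*\|^2\ge\sum_{s>N}\xi_s^2$. This also holds for convex versions with function values.*

*Proof.* We first define the instance, given the schedule and the $e_s$. Choose a real point $\nu_i\in K_i$. Let $H_I=\operatorname{span}\{e_s:s\in I\}$, and let $x_I,u_I$ be the components of $x^*,u_i^*$ in $H_I$. Define $A_i$ as the direct sum of the following operators.

- For a gap $I$, take multiplication by $z(x_I,u_I)$ on $\operatorname{span}\{x_I,u_I\}$. This is a scaled rotation, or a scalar, sending $x_I$ to $u_I$. Take multiplication by $\nu_i$ on the rest of $H_I$.
- For the initial interval $I$, take $x\mapsto u_I+\nu_i(x-x_I)$ on $H_I$.
- On the orthogonal complement of all the $e_s$, take multiplication by $\nu_i$.

Sector inequalities add over orthogonal sums. The resolvent acts blockwise and is everywhere defined. So $A_i$ lies in its class, and $u_i^*\in A_ix^*$.

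For the convex version of $[\mu,L]$, put $g=u_I-\mu x_I$ and use instead the map $x\mapsto\mu x+g\langle g,x\rangle/\langle g,x_I\rangle$ on a gap. By condition 3 it is symmetric with spectrum in $[\mu,L]$. If $\langle g,x_I\rangle=0$, use $\mu x$ plus the normal cone of $g^\perp$; in this case $g=0$ unless $L=\infty$. Normalize the function on each block to vanish at $0$.

Now run the algorithm. Group consecutive queries to the same operator into *runs*, and let $i_t$ be the index of run $t$. At the start of run $t$, choose $e_t$ orthogonal to all earlier $e_s$, queries and answers.

During run $t$, answer with the operator that equals $A_{i_t}$ on $H_{(0,t]}$ and multiplication by $\nu_{i_t}$ on its complement. Since $t$ ends a block of $i_t$, condition 2 shows that this operator is already determined. It lies in the class.

There are at most $N$ runs. Afterwards, extend the schedule cyclically and choose the remaining $e_s$ orthogonal to everything seen so far, including $\hat x$. An answer in run $t$ has zero components in all later blocks, and the graphs of those blocks contain $(0,0)$. So it is also the correct answer for the final instance. Finally, $\hat x\perp e_s$ for $s>N$, which gives the bound. ∎

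## 3. Proof of Theorem 1

We use a standard fact of hyperbolic geometry.

**(P)** Let $z$ be the point of a closed convex set nearest to an outside point $w$. Draw the geodesic through $z$ perpendicular to the segment from $w$ to $z$. Then the set lies in the closed half-plane bounded by this geodesic that does not contain $w$.

By hypothesis, $K_1$ and the mirror image of $K_2$ have disjoint closures in the Riemann sphere. Hence $d>0$, and $d$ is attained at nonreal points $z_1\in K_1$ and $w=-\bar z_2$ with $z_2\in K_2$.

We have $\operatorname{Re}w\le0\le\operatorname{Re}z_1$, and the two real parts differ. So the geodesic through these points is a semicircle with endpoints $-q<0<p$. The isometry $\psi(z)=(z-p)/(z+q)$ maps it to the imaginary axis. Put
$$k_1=|\psi(z_1)|=\frac{|p-z_1|}{|q+z_1|},\qquad k_2=\frac1{|\psi(w)|}=\frac{|q-z_2|}{|p+z_2|}.$$
Then $k_1k_2=e^{-d}$.

**Upper bound.** By (P), $|p-z|\le k_1|q+z|$ on $K_1$ and $|q-z|\le k_2|p+z|$ on $K_2$. By continuity this includes real points, and also $z=\infty$ for an unbounded region, which accounts for differences with $\Delta x=0$. Therefore
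$$\|p\Delta x-\Delta u\|\le k_1\|q\Delta x+\Delta u\|\ \text{ for }A_1,\qquad \|q\Delta x-\Delta u\|\le k_2\|p\Delta x+\Delta u\|\ \text{ for }A_2.$$

Given $y$, find $u\in A_1x$ with $qx+u=y$. Then find $u'\in A_2x'$ with $px'+u'=px-u$, and set $y^+=qx'-u'$. The map $y\mapsto y^+$ costs two resolvents, is $e^{-d}$-Lipschitz, and fixes $y^*=qx^*+u_1^*$. Monotonicity gives $\|x-x^*\|\le\|y-y^*\|/q$. Starting from $y=0$ proves the upper bound.

**Lower bound.** A schedule without repetitions alternates between $1$ and $2$. Fix $\xi_1>0$ and set
$$\xi_s=k_{i_s}\xi_{s-1},\qquad \eta_1(s)=-\eta_2(s)=\begin{cases}-q\xi_s,& i_s=1,\\ p\xi_s,& i_s=2.\end{cases}$$

On a gap of $1$ we have, up to scale, $x=(1,k_1)$ and $u=(p,-qk_1)$. Then $px-u$ and $qx+u$ are orthogonal, and the ratio of their norms is $k_1$. This says exactly that $z(x,u)=z_1$.

On a gap of $2$ we have $x=(1,k_2)$ and $u=(q,-pk_2)$. Then $qx-u$ and $px+u$ are orthogonal with ratio $k_2$, so $z(x,u)=z_2$.

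Thus Lemma 5 applies. Since $\xi_{s+2}=e^{-d}\xi_s$, a small fixed $\xi_1$ meets the normalization and gives error at least $c\,e^{-dN/2}$. ∎

## 4. The optimal methods for $m$ operators

In the setting of Theorem 2, let $z_0\in K$ attain the maximum defining $k$, and put $\gamma=\operatorname{Re}z_0/|z_0|^2$. Then
$$\gamma z_0=1-k^2+\mathrm i\,k\sqrt{1-k^2}. \tag{5}$$
The point $z_0$ is a hyperbolically nearest point of $K$ to the imaginary axis, and hence to its foot $\mathrm i|z_0|$. The geodesic through $z_0$ perpendicular to the circle $|z|=|z_0|$ is the circle $|1-\gamma z|=k$. By (P), $|1-\gamma z|\le k$ on $K$.

So each $T_i=I-\gamma A_i$ is $k$-Lipschitz, and in both Theorems 2 and 3 we seek the fixed point of $\frac1m\sum_i T_i$.

**The method.** Keep a table $y_1,\dots,y_m\in H$ with average $x$. Visit the indices cyclically. When visiting $i$, choose a vector $\delta$ and update
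$$y_{i+j}\leftarrow y_{i+j}+\rho^{2j}\delta\qquad(j=0,\dots,m-1;\ \text{indices mod }m). \tag{6}$$
The average becomes $x^+=x+c\delta$, where $c=\frac1m\sum_{j<m}\rho^{2j}<1$. There are two choices of $\delta$.

- *Forward version (Theorem 3).* Take $\delta=T_ix-y_i$.
- *Resolvent version (Theorem 2).* Take $\delta=T_ix^+-y_i$. This implicit equation costs one resolvent:
$$x^+=J_{\frac{c\gamma}{1-c}A_i}\Big(\frac{x-cy_i}{1-c}\Big),\qquad \delta=\frac{x^+-x}{c}.$$

For $m=2$, the resolvent version is Peaceman–Rachford splitting.

**Proof of the upper bounds.** Put $Q=\rho^{-2}$ and $W_n=\sum_{j<n}Q^j$. Then $W_m=\rho^{1-m}S(\rho)$ and $c=\rho^{m-1}S(\rho)/m$.

When $i$ is next to be visited, let $\epsilon_j=y_{i+j}-T_{i+j}x^*$ for $0\le j<m$. The average of these errors is $\bar\epsilon=x-x^*$. Define
$$\Phi(\epsilon)=\sum_jQ^j\big(\|\epsilon_j\|^2-k^2\|\bar\epsilon\|^2\big),$$
$$\Psi(\epsilon)=\sum_jQ^j\Big\|\epsilon_j-\frac{\rho^{2j}}c\bar\epsilon\Big\|^2=\sum_jQ^j\|\epsilon_j\|^2-\frac mc\|\bar\epsilon\|^2 .$$
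The update (6) turns $\epsilon$ into $\epsilon^+$ and leaves $\Psi$ unchanged. The error vector for the next step is $\epsilon'=(\epsilon_1^+,\dots,\epsilon_{m-1}^+,\epsilon_0^+)$, and
$$Q\,\Phi(\epsilon')=\Phi(\epsilon^+)+(Q^m-1)\big(\|\epsilon_0^+\|^2-k^2\|\bar\epsilon^+\|^2\big). \tag{7}$$

*Resolvent version.* Equation (1) gives $m/c=k^2W_m$, so $\Phi=\Psi$. Also $\epsilon_0^+=T_ix^+-T_ix^*$, so $\|\epsilon_0^+\|\le k\|\bar\epsilon^+\|$. By (7), $\Phi(\epsilon')\le\rho^2\Phi(\epsilon)$. Since $1/c=k\rho^{1-m}$, the term $j=0$ of $\Psi(\epsilon^+)$ gives
$$k^2(\rho^{1-m}-1)^2\|x^+-x^*\|^2\le\Phi(\epsilon). \tag{8}$$

*Forward version.* Equation (3) gives $m/c=Qk^2W_m$, so
$$\Phi(\epsilon)=\Psi(\epsilon)+(Q^m-1)k^2\|\bar\epsilon\|^2. \tag{9}$$
Now $\|\epsilon_0^+\|\le k\|\bar\epsilon\|$, and (7) becomes
$$Q\,\Phi(\epsilon')=\Psi(\epsilon)+(Q^m-1)\|\epsilon_0^+\|^2\le\Phi(\epsilon).$$

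So in both versions $\Phi$ contracts by $\rho^2$ per query, from any initial table. Initializing with $y_i=T_i(0)$ costs $m$ queries and gives $\Phi\le k^2W_m\|x^*\|^2$.

After $n\ge1$ further queries, (8) bounds the error of the resolvent version by $\sqrt m\,\rho^{n-1}/(1-\rho^{m-1})$. Likewise (9) bounds that of the forward version by $\rho^{n+1}/\sqrt{1-\rho^2}$. Both are at most $\sqrt m\,\rho^{n-1}/(1-\rho)$. This is the upper bound in (2). ∎

## 5. The lower bounds for $m$ operators

For the cyclic order, the hard instance repeats one geometric profile on every gap. An algorithm may instead call some operators early and others late, depending on the answers. The next lemma shows that the adversary can absorb all such deviations.

**Lemma 6.** *Let $0<\rho<1$ and $S=S(\rho)$. To every schedule one can assign uniformly bounded reals $v_i(s)$ such that:*

- *(a) $\sum_iv_i(s)=S$ for every $s\ge1$;*
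- *(b) for each $t$, the numbers $v_{i_t}(s)$ with $s\le t$ depend only on $i_1,\dots,i_t$;*
- *(c) on every gap of $i$, with weights proportional to $\rho^{2s}$, the sequence $v_i$ has mean $m/S$ and mean square at most $1$.*

*Proof.* Let $Q$ and $W_n$ be as in Section 4.

**Step 1: interlacing profiles.** We define profiles $\varphi^n=(\varphi^n_0,\dots,\varphi^n_{n-1})$ for $1\le n\le m$, and set $\varphi^n_j=0$ for $j\ge n$. Means of $\varphi^n$ are taken with the weights $Q^j/W_n$.

Start with $\varphi^m_j=\rho^{2j+1-m}-m/S$. This profile is decreasing, with mean $0$ and mean square $M:=1-(m/S)^2$. For $n=m,\dots,2$, set
$$\varphi^{n-1}_j=\alpha_j\varphi^n_j+(1-\alpha_j)\varphi^n_{j+1},\qquad \alpha_j=\frac{W_{n-1-j}}{W_n}\qquad(0\le j\le n-2).$$
By induction every profile is nonincreasing, and consecutive profiles interlace:
$$p_j:=\varphi^n_j-\varphi^{n-1}_j\ge0,\qquad p'_j:=\varphi^{n-1}_j-\varphi^n_{j+1}\ge0\qquad(0\le j\le n-2). \tag{10}$$

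For $0\le j\le n-1$, omitting terms with out-of-range indices,
$$Q^j\alpha_j+Q^{j-1}(1-\alpha_{j-1})=\frac{Q^j\,(W_{n-1-j}+Q^{n-1-j}W_j)}{W_n}=\frac{Q^jW_{n-1}}{W_n}.$$
So if we draw $j$ with the weights of $\varphi^{n-1}$ and then increase it by one with probability $1-\alpha_j$, we obtain the weights of $\varphi^n$. Thus $\varphi^{n-1}$ is a conditional expectation of $\varphi^n$, with conditional variance $p_jp'_j$.

All profiles therefore have mean $0$, and their mean squares $M_n$ satisfy
$$W_{n-1}(M_n-M_{n-1})=X_n:=\sum_{j\le n-2}Q^jp_jp'_j\ge0. \tag{11}$$
In particular $M_n\le M$.

**Step 2: the assignment.** Keep the indices in a list, initially in any fixed order. After step $t$, move $i_t$ to the front. The *depth* of an index is its position in the list, from $1$ to $m$.

Start with $f_i(s)=0$ for all $i$ and $s$. At step $t$, let $r$ be the depth of $i_t$ before it is moved. For all $j\ge0$:

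- add $\varphi^r_j$ to $f_{i_t}(t-j)$;
- for each index $i$ of depth $n>r$, add $\varphi^n_j-\varphi^{n-1}_j$ to $f_i(t-j)$.

Finally put $v_i(s)=m/S+f_i(s)$. Each entry changes at most $m$ times, so the values are uniformly bounded.

Summed over all indices, the additions at step $t$ to position $t-j$ telescope to $\varphi^m_j$. Hence $\sum_if_i(s)=\sum_j\varphi^m_j=S-m^2/S$, which is (a).

If $i$ has depth $n$ at step $t$ and was last called at time $a$, then $a\le t-n$. So step $t$ changes $f_i$ only on $(a,t]$. This proves (b). It also shows that the values on a gap $(a,b]$ come exactly from the steps $t\in(a,b]$. Each such step adds a vector of weighted sum zero. This proves the claim about the mean in (c).

**Step 3: the mean square.** Fix a gap $(a,b]$ of $i$. It remains to prove
$$\sum_{a<s\le b}\rho^{2s}f_i(s)^2\le M\sum_{a<s\le b}\rho^{2s}. \tag{12}$$

For $t\in(a,b]$, let $n$ be the depth of $i$ and $g$ the current value of $f_i$, both just before step $t$.

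We claim that $g\ge0$ on the window $(t-n,t]$. By (10), the only addition before time $b$ that can be negative is the one at $j=n-1$. That position then leaves the window. It never returns, because the left end of the window never moves back.

Define
$$P_t=\sum_{a<s\le t}\rho^{2s}g(s)^2+2\sum_{j<n}\rho^{2(t-j)}g(t-j)\varphi^n_j-M\sum_{a<s\le t-n}\rho^{2s}.$$
Then $P_{a+1}=0$. We show that $P_{t+1}\le P_t$ for $t<b$.

*Case $n<r$.* The values do not change, and the depth becomes $n+1$. The only change in $P$ is that the coefficient $\varphi^n_j$ of $g(t-j)\ge0$ is replaced by $\varphi^{n+1}_{j+1}\le\varphi^n_j$.

*Case $n>r$.* The depth stays $n$. For $j\le n-2$, write $g_j=g(t-j)$. Position $t-j$ contributes to $\rho^{-2t}(P_{t+1}-P_t)$ the amount $Q^j$ times
$$(g_j+p_j)^2+2(g_j+p_j)\varphi^n_{j+1}-g_j^2-2g_j\varphi^n_j=-2g_jp'_j+(\varphi^n_j)^2-(\varphi^{n-1}_j)^2-2p_jp'_j .$$
Position $t-n+1$ contributes $Q^{n-1}\big((\varphi^n_{n-1})^2-M\big)$. Drop the terms $-2g_jp'_j\le0$ and use (11):
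$$\rho^{-2t}(P_{t+1}-P_t)\le W_nM_n-W_{n-1}M_{n-1}-2X_n-Q^{n-1}M=Q^{n-1}(M_n-M)-X_n\le0 .$$

Thus $P_b\le0$. Step $b$ adds $\varphi^n$ on the window, so the left side of (12) equals
$$P_b+M\sum_{a<s\le b-n}\rho^{2s}+M_n\sum_{b-n<s\le b}\rho^{2s}.$$
This proves (12). ∎

In both lower bounds we take $\xi_s=\sqrt{1-\rho^2}\,\rho^{s-1}$. Then $\sum_s\xi_s^2=1$ and $\sum_{s>N}\xi_s^2=\rho^{2N}$.

**Lower bound in Theorem 2.** Put $\eta_i(s)=\xi_s(1-kv_i(s))/\gamma$. By (1), properties (a) and (b) give conditions 1 and 2 of Lemma 5.

On a gap, $v_i$ has mean $k$ and variance at most $1-k^2$. So $z=z(\xi|_I,\eta_i|_I)$ satisfies
$$\gamma\operatorname{Re}z=1-k^2,\qquad \gamma\operatorname{Im}z\le k\sqrt{1-k^2}.$$
By (5), $z$ lies on the vertical segment below $z_0$, and hence in $K$. Lemma 5 gives $E_N\ge\rho^N$. ∎

**Lower bound in Theorem 3.** Here $t$ counts single queries. On receiving query $t$, choose a unit vector $e_t$ orthogonal to the earlier $e_s$ and to all queries so far, including this one. At the end, extend the schedule cyclically and choose the remaining $e_s$ orthogonal to all queries and to $\hat x$.

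Put
$$x^*=\sum_s\xi_se_s,\qquad \zeta^i=\frac k\rho\sum_s\xi_sv_i(s)e_s .$$
Let subscripts denote components, let $I_0$ be the initial interval of $i$, and let $I-1$ be the interval $I$ shifted back by one. Define
$$T_iy=\zeta^i_{I_0}+\sum_{I\text{ gap of }i}\frac{\langle y,x^*_{I-1}\rangle}{\|x^*_{I-1}\|^2}\,\zeta^i_I .$$

By (c), $\|\zeta^i_I\|\le k\|x^*_I\|/\rho=k\|x^*_{I-1}\|$. The gaps are disjoint, and so are their shifts, so $T_i$ is $k$-Lipschitz. Also $T_ix^*=\zeta^i$, so (a) and (3) show that $x^*$ is the fixed point of the average.

At query $t$, the terms with $I\subset(t,\infty)$ vanish. By (b), the other terms of $T_{i_t}$ are already determined. So the adversary can answer every query, and the error is at least $\rho^N$.

For the complexity estimate, write $\rho=e^{-\tau}$. Then $S(\rho)/m$ is the average over $j$ of $\cosh((m-1-2j)\tau)$. It therefore lies between $1+(m^2-1)\tau^2/6$ and $e^{m^2\tau^2/2}$.

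For $k\ge\frac12$, equation (3) now gives $\tau+m^2\tau^2=\Theta(1-k)$. That is,
$$\frac1\tau=\Theta\Big(\frac1{1-k}+\frac m{\sqrt{1-k}}\Big).$$
When $\varepsilon\le(1-k)/m$, the prefactor in (2) costs only $O(\tau^{-1}\log(1/\varepsilon))$ further queries. ∎

## 6. Proof of Theorem 4

For a given operator write $g=u_i-\mu_ix$ and $h=x-u_i/L_i$, so that $q_i=gh$. By Minty's theorem, $A_i$ belongs to its class exactly when the pairs $(h,g)$ form a maximally monotone graph. For $i\in F$ we also have
$$q_i=a_i^2-b_i^2,\qquad b_i=\frac{u_i-\frac12(L_i+\mu_i)x}{\sqrt{L_i}} .$$

### Upper bound

Take a feasible point of (4) with $\theta>0$. After multiplying $(\lambda,\theta)$ by a number slightly below $1$, all the $\Phi_t$ are positive definite. Steps with $\lambda_t=0$ are skipped.

For each remaining step we write $\lambda_tq_{i_t}=a^2-b^2$ with linear forms $a,b$ such that $a^2\preceq\Phi_{t-1}$.

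- If $i_t\in F$, take $a=\sqrt{\lambda_t}\,a_{i_t}$ and $b=\sqrt{\lambda_t}\,b_{i_t}$.
- Otherwise, diagonalize $\lambda_tq_{i_t}$ in $\Phi_{t-1}$-orthonormal coordinates. It has one positive and one negative eigenvalue, and the positive one is below $1$ because $\Phi_t\succ0$. This gives $a$ and $b$. Since $(a+b)(a-b)=\lambda_tgh$, one of $\pm a$ is a positive combination of $g$ and $h$. By Minty's theorem, prescribing the value of $a$ is an allowed query.

The algorithm keeps an $H$-valued tuple $w^t\in V\otimes H$, starting from $w^0=0$. At step $t$ it queries the graph point $y$ with $a(y)=a(w^{t-1})$. It then lets $w^t$ minimize
$$R(w)=(\Phi_{t-1}-a^2)(w-w^{t-1})+\|b(w)-b(y)\|^2 .$$
This is a linear update with fixed coefficients.

The function $R$ is nonnegative and has quadratic part $\Phi_t$, so $R(w)\ge\Phi_t(w-w^t)$. The sector inequality gives $\|b(w^*)-b(y)\|\le\|a(w^*)-a(y)\|$. Hence
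$$\Phi_t(w^*-w^t)\le R(w^*)\le\Phi_{t-1}(w^*-w^{t-1}).$$
Taking $\hat x$ to be the first component of $w^N$, we get $\theta\|\hat x-x^*\|^2\le\Phi_0(w^*)\le1$.

### Lower bound

Suppose $\theta^*<\infty$. Problem (4) is strictly feasible: take $\theta=0$ and small positive $\lambda_t$. Semidefinite duality therefore gives positive semidefinite matrices $G_1,\dots,G_{N+1}$ with
$$\sum_s\langle G_s,\Phi_0\rangle=1,\qquad \langle G_{N+1},x^2\rangle=1/\theta^*,$$
$$\langle G_t,a_{i_t}^2\rangle+\sum_{s>t}\langle G_s,q_{i_t}\rangle\ge0\qquad(1\le t\le N). \tag{13}$$

Realize $G_s$ as the Gram matrix of a tuple $w_s\in V\otimes H_s$, where $\dim H_s=m$. The adversary places $H_t$ inside $H$ on receiving query $t$. It makes $H_t$ orthogonal to the earlier $H_s$, to all earlier answers, and to all queries so far. It places $H_{N+1}$ in the same way, and also orthogonal to $\hat x$.

Then $w^*=\sum_sw_s$ satisfies $\Phi_0(w^*)=1$ and $\|\hat x-x^*\|^2\ge1/\theta^*$. It remains to construct operators with solution tuple $w^*$ such that the answer to query $t$ uses only $H_1,\dots,H_t$.

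**Operators outside $F$.** Let $\Pi_t$ be the projection onto $H_1\oplus\dots\oplus H_t$. Let $g^*,h^*$ be the values of $g,h$ at $w^*$. Put
$$C=\operatorname{conv}\big(\{g^*\}\cup\{\Pi_tg^*:i_t=i\}\big),$$
and define $A_i$ by the relation $h\in N_C(g)$, where $N_C$ is the normal cone.

This operator is in the class and is a subdifferential. For $L_i=\infty$ it is $\mu_iI$ plus the subdifferential of the support function of $C$. For $L_i<\infty$ it is $x\mapsto\mu_ix+\operatorname{proj}_C((L_i-\mu_i)x)$.

By (13), $\langle g^*-\Pi_tg^*,h^*\rangle\ge0$ whenever $i_t=i$. So $h^*\in N_C(g^*)$, which means $u_i^*\in A_ix^*$.

At query $t$, the adversary answers using the known set
$$\Pi_tC=\operatorname{conv}\{\Pi_sg^*:s\le t,\ i_s=i\}\subset C$$
in place of $C$. The resulting $h$ is orthogonal to all later $H_s$. So for every $y\in C$ we have $\langle y-g,h\rangle=\langle\Pi_ty-g,h\rangle\le0$. The answer is therefore correct for $A_i$.

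**Operators in $F$.** We use a triangular interpolation in the style of Lance [La]. Let $t_1<\dots<t_n$ be the calls to $i$, and put $t_{n+1}=N+2$. Define:

- $a^l$, the component of $a_i(w^*)$ in the spaces $H_s$ with $t_l\le s<t_{l+1}$;
- $b^l$, the component of $b_i(w^*)$ in the spaces $H_s$ with $t_l<s\le t_{l+1}$;
- $b^0$, the component of $b_i(w^*)$ in the spaces $H_s$ with $s\le t_1$.

Then (13) says that $\sum_{l\ge j}\|b^l\|^2\le\sum_{l\ge j}\|a^l\|^2$ for $1\le j\le n$. Allocating greedily from $j=n$ downward gives numbers $\pi_{lj}\ge0$, for $l\ge j\ge1$, with
$$\sum_l\pi_{lj}=\|b^j\|^2,\qquad\sum_j\pi_{lj}\le\|a^l\|^2 .$$
Omitting terms with $\pi_{lj}=0$, define
$$Uy=b^0+\sum_{l\ge j\ge1}\pi_{lj}\,c_l(y)\frac{b^j}{\|b^j\|^2},\qquad c_l(y)=\frac{\langle y,a^l\rangle}{\|a^l\|^2}.$$

By Cauchy–Schwarz, $\|Uy-b^0\|^2\le\sum_{l,j}\pi_{lj}c_l(y)^2\le\|y\|^2$. So the affine map $U$ is nonexpansive. It sends $a_i(w^*)$ to $b_i(w^*)$. The relation $b_i=Ua_i$ therefore defines an operator in the class with $u_i^*=A_ix^*$.

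The query at time $t_j$ is orthogonal to $a^l$ for all $l\ge j$. Its answer involves only the $a^l$ and $b^l$ with $l<j$, and these have already been placed. ∎

**Example.** Let $A_1$ be $\mu$-strongly monotone and $A_2$ monotone. Take $\Phi_0=x^2+u_1^2$ and the order $2,1,2,\dots,1,2$ of length $2n+1$.

Let $\Lambda_i$ be the running sum of the multipliers of operator $i$, and put $r=\sqrt{1+\mu\Lambda_1}$. Then $\Phi_t=r^2x^2-(\Lambda_1-\Lambda_2)xu_1+u_1^2$, which is positive semidefinite exactly when $|\Lambda_1-\Lambda_2|\le2r$.

So a call to $A_1$ raises $r$ by at most $2\mu$. Equality is possible if the preceding call raised $\Lambda_2$ to $\Lambda_1+2r$. The last call can set $\Lambda_2=\Lambda_1$, which gives the largest possible value $\theta=r^2$. The minimax error is therefore exactly
$$E_{2n+1}=\frac1{1+2n\mu},$$
both for monotone operators and for convex functions. The order $1/n$ goes back to [CP]. To my recollection, the leading constant for convex functions is due to Chari, Jang, Ryu and Açıkmeşe.
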